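\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheoremstyle{slanted}{}{}{\slshape}{}{\bfseries}{.}{ }{}
\theoremstyle{slanted}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nb}{\overline{n}}
\newcommand{\mud}{\mu^{\otimes d}}

\title[Powers of the nearly finite Chacon transformation]{Cartesian powers of the
nearly finite Chacon transformation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Roy and de la Rue showed that, for the Cartesian powers of the nearly
finite Chacon transformation, every ergodic Radon measure carried by typical
points is a product of graph measures. We give a short and elementary proof of
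their theorem, which uses neither an ergodic theorem nor generic points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

This note is concerned with minimal self-joinings in infinite measure. In finite
measure, the basic example is Chacon's transformation, treated by del Junco, Rahe
and Swanson~\cite{DJRS}. An infinite measure analogue was introduced by Adams,
Friedman and Silva~\cite{AFS}, and the invariant Radon measures of its Cartesian
powers were classified by Janvresse, Roy and de la Rue~\cite{ChaconInfinite}, then
by Danilenko~\cite{Danilenko} with shorter arguments. Their list contains some
``weird'' measures besides the expected ones. To get rid of them, Janvresse, Roy
and de la Rue constructed in~\cite{NFC} the \emph{nearly finite Chacon
transformation} $T$. They found a conull set $X_\infty$ such that every ergodic
Radon measure for $T^{\times d}$ carried by $X_\infty^d$ is a product of graph
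measures arising from powers of $T$. This is the property required in their work
on Poisson suspensions~\cite{Sushis}.

The proof in~\cite{NFC}, which is the only one we know of, is long. It follows the
orbit of a point which is generic for Hopf's ratio ergodic theorem, and compares
the numbers of visits of this orbit to a compact set during various intervals of
time. This calls for multiscale density estimates, for several convergence
criteria for empirical measures, and for a separate study of four ranges of
scales. We prove the same theorem, for all $d$ and with a larger set in place of
$X_\infty$, without any of these tools.

The idea is as follows. A point of the space is coded by ternary digits, the
$n$-th one telling in which subcolumn of the $n$-th tower it lies. Say that $n$ is
a \emph{split} of $x=(x_1,\ldots,x_d)$ if the $n$-th digits of the $x_i$ are not
all equal. A split makes it possible to shift some coordinates by one level with
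respect to the others, by means of a power of $T^{\times d}$. The trouble is that,
for each given $n$, the points having a split at $n$ may form a set of very small
measure. So we let $n$ depend on the point: we fix a large $N$, and use the
\emph{last} split before $N$. This has two advantages. The next digit is common to
all coordinates, so we can reset it to $0$ and prevent long carries. Moreover, our
moves change the last split by at most one, so the estimates obtained for
different values of $n$ involve essentially disjoint sets, and can be added up.

The overall scheme is not new. Exploiting a spacer which is seen by some
coordinates only goes back to~\cite{DJRS}. The induction on $d$ through twisting
transformations, and the product criterion on which it relies, come
from~\cite{ChaconInfinite,NFC}; we reprove the case of this criterion that we need.
Playing two orbit points against a large compact set is a device familiar from
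Ratner's work~\cite{Ratner}. In finite measure, Ryzhikov~\cite{Ryzhikov} already
obtained minimal self-joinings for bounded rank-one constructions without generic
points, using weak limits of powers. What we add is the summation over the last
split (Proposition~\ref{prop:nonsingular}), and the combinatorial statement which
feeds it (Proposition~\ref{prop:pairs}).

\subsection{Roadmap of the paper}

Section~\ref{sec:construction} recalls the definition of $T$ and computes the time
needed to increase a digit. In Section~\ref{sec:invariant} we state the main
result, Theorem~\ref{thm:main}, and we settle the case of finitely many splits.
Section~\ref{sec:combinatorics} contains all the combinatorics, and involves no
measure. In Section~\ref{sec:twist} we deduce that infinitely many splits force the
measure to be a product. The proof is completed in Section~\ref{sec:end}.

\section{The nearly finite Chacon transformation}
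\label{sec:construction}

\subsection{Cutting and stacking}

The construction of~\cite{NFC} depends on two increasing sequences of positive
integers $(n_\ell)_{\ell\ge1}$ and $(\ell_k)_{k\ge0}$, with $\ell_0=1$, such that
\[
  n_\ell>n_{\ell-1}+2\ell\quad(\ell\ge2),\qquad
  (1+7^{-k})^{\ell_{k+1}-\ell_k}\ge2\quad(k\ge0).
\]
Define $k(\ell)$ by $\ell_{k(\ell)}\le\ell<\ell_{k(\ell)+1}$, so that
$k(\ell)<\ell$ and $k(\ell)\to\infty$. Starting from $h_0:=1$, set
\[
  s_n:=\begin{cases}h_{n-k(\ell)}&\text{if }n=n_\ell\text{ for some }\ell,\\
                    0&\text{otherwise,}\end{cases}
  \qquad H_n:=h_n+s_n,\qquad h_{n+1}:=3H_n+1.
\]
Note that
\begin{equation}\label{eq:nospacer}
  s_n=0\quad\text{for }\ell\ge2\text{ and }n_\ell-\ell\le n<n_\ell.
\end{equation}
Tower $n$ has $h_n$ levels. To obtain tower $n+1$, one cuts it into three
subcolumns, which we number $0,1,2$, puts respectively $s_n$, $s_n+1$ and $s_n$
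spacers above them, and stacks them in this order. Thus subcolumn $t$ begins at
level $c_n(t)$ of tower $n+1$, where
\[
  c_n(0):=0,\qquad c_n(1):=H_n,\qquad c_n(2):=2H_n+1.
\]

\subsection{The space of sequences}

We work in the symbolic model of~\cite{NFC}. A point $y$ of $X$ is given by a
sequence of integers $(j_n(y))_{n\ge m}$, for some $m\ge0$, such that
\[
  0\le j_n(y)<h_n,\qquad j_{n+1}(y)=j_n(y)+c_n(t_n(y)),\qquad t_n(y)\in\{0,1,2\},
\]
two sequences being identified when they eventually agree. Tower $m$ is the set
$C_m$ of points given by a sequence starting at $m$. A point of $C_m$ is specified
by $j_m(y)$ and by its \emph{digits} $t_m(y),t_{m+1}(y),\ldots$, which are
arbitrary. The \emph{levels} $\{y\in C_n:j_n(y)=j\}$ are compact and form a basis
of the topology of $X=\bigcup_nC_n$. The measure $\mu$ gives mass $3^{-n}$ to each
level of tower $n$; on a level of tower $m$, after normalization, it makes the
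digits $(t_n)_{n\ge m}$ independent and uniform. It is infinite because of the
condition on $(\ell_k)$, since $h_{n+1}\le7h_n$ gives
$\mu(C_{n_\ell+1})\ge(1+7^{-k(\ell)})\mu(C_{n_\ell})$.

We have $h_{n+1}-j_{n+1}\ge h_n-j_n+s_n$, hence $h_n-j_n(y)\to\infty$ for every
$y$. So we can define $Ty$ by $j_n(Ty):=j_n(y)+1$ for all large $n$. The map $T$ is
continuous, one-to-one, and preserves $\mu$. It restricts to a homeomorphism of
\[
  X':=\bigcap_{q\ge0}T^qX=\{y\in X:j_n(y)\to\infty\}.
\]
The following fact will be used constantly.
\begin{equation}\label{eq:shift}
  \begin{minipage}{0.85\textwidth}
  If $y\in C_m$ and $0\le j_m(y)+e<h_m$, then $T^ey\in C_m$, and for all $n\ge m$
  we have $t_n(T^ey)=t_n(y)$ and $j_n(T^ey)=j_n(y)+e$.
  \end{minipage}
\end{equation}

For $n<p$, tower $n$ occurs $3^{p-n}$ times inside tower $p$. If we count these
occurrences from the bottom, starting at $0$, then $y\in C_n$ lies in the one
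numbered $\sum_{r=n}^{p-1}t_r(y)3^{r-n}$. Let $R_ny$ be the point at the same level
in the next occurrence, that is, the point obtained by adding $1$ to the digit
$t_n(y)$, with carry towards higher indices. It is defined as soon as $t_p(y)\ne2$
for some $p\ge n$. If $y\in C_m$ with $m\le n$, then $R_ny\in C_m$ and
$j_m(R_ny)=j_m(y)$.

\begin{lemma}\label{lem:gap}
  Let $y\in C_n$, and let $p\ge n$ be the first index with $t_p(y)\ne2$. Then
  \[
    R_ny=T^{H_n+g_n(y)}y,\qquad\text{where }\ g_n(y):=t_p(y)+\sum_{n<r\le p}s_r.
  \]
  In particular, $g_n(y)=t_n(y)$ if $t_n(y)\in\{0,1\}$.
\end{lemma}

\begin{proof}
  The points $y$ and $R_ny$ have the same digits beyond $p$, and
  \[
    j_{p+1}(R_ny)-j_{p+1}(y)=H_p+t_p(y)-\sum_{n\le r<p}(2H_r+1).
  \]
  Since $2H_r+1=H_{r+1}-H_r-s_{r+1}$, this equals $H_n+g_n(y)$, and we conclude
  by~\eqref{eq:shift}.
\end{proof}

We call $g_n(y)$ the \emph{gap} of the move $y\mapsto R_ny$. It depends only on the
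digits of $y$.

\subsection{Typical points}

For $\ell\ge2$, set $N_\ell:=n_\ell-\ell$. Let $G_\ell$ be the set of points of
$C_{N_\ell}$ which are not in the last three occurrences of tower $N_\ell$ inside
tower $n_\ell$, and let
\[
  X_*:=\{y\in X:y\in G_\ell\text{ for all large enough }\ell\}.
\]
For $m\le N_\ell$ we have $\mu(C_m\setminus G_\ell)=3^{1-\ell}\mu(C_m)$, so $X_*$
is conull by the Borel--Cantelli lemma. The points of the set $X_\infty$
of~\cite{NFC} are required to avoid, for large $\ell$, the first hundred and the
last hundred of these occurrences. Hence $X_\infty\subset X_*$.

If $y\in G_\ell$ and $n=N_\ell$, none of $y$, $R_ny$, $R_n^2y$ lies in the last
occurrence of tower $n$ inside tower $n_\ell$. For each of them, the index $p$ of
Lemma~\ref{lem:gap} is therefore less than $n_\ell$, and~\eqref{eq:nospacer} gives
\begin{equation}\label{eq:smallgaps}
  g_n(R_n^ay)\in\{0,1\}\qquad(y\in G_\ell,\ n=N_\ell,\ a=0,1,2).
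\end{equation}

\section{Invariant Radon measures for the Cartesian powers}
\label{sec:invariant}

\subsection{Basic facts}

Let $d\ge1$ and write $U:=T^{\times d}$. A Borel measure on $X^d$ is \emph{Radon}
if it is finite on compact sets, that is, on each $C_n^d$. An \emph{$n$-box} is a
product of $d$ levels of tower $n$. Boxes form a basis of the topology, and a
$p$-box which meets an $n$-box, $n\le p$, is contained in it.

A $U$-invariant measure gives no mass to $X^d\setminus U^qX^d$ for $q\ge0$. It is
thus carried by $(X')^d$, on which $U$ is invertible, and it is preserved by $U^q$
for every $q\in\ZZ$.

\begin{lemma}\label{lem:basic}
  \leavevmode
  \begin{enumerate}[(a)]
    \item A Radon measure on $X^d$ which, for each $n$, gives the same mass to all
    $n$-boxes is a multiple of $\mud$. In particular, every $T$-invariant Radon
    measure on $X$ is a multiple of $\mu$.
    \item Two nonzero $\sigma$-finite measures $\sigma$ and $\sigma'$, invariant
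    and ergodic for the same invertible transformation, are either mutually
    singular or proportional.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Each $n$-box is the union of $3^d$ boxes of order $n+1$, so the common mass
  is proportional to $3^{-nd}$. A Radon measure is determined by its values on
  boxes.

  (b) The density $d\sigma/d(\sigma+\sigma')$ is invariant, hence equal to a
  constant $\sigma$-a.e.\ and to a constant $\sigma'$-a.e. The measures are
  singular if these constants differ, and proportional otherwise.
\end{proof}

\subsection{Main result}

For a nonempty finite set $D$, a \emph{graph measure} on $X^D$ (arising from powers
of $T$) is the image of $\alpha\mu$ under a map $y\mapsto(T^{e_i}y)_{i\in D}$,
where $\alpha>0$ and $e_i\in\ZZ$. To shorten the statements, we call a measure on
$X^d$ \emph{admissible} if it is nonzero, Radon, $U$-invariant, ergodic, and gives
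no mass to $X^d\setminus X_*^d$.

\begin{theo}\label{thm:main}
  Let $d\ge1$. The system $(X^d,\mud,T^{\times d})$ is conservative and ergodic.
  Furthermore, every admissible measure $\sigma$ on $X^d$ can be written as
  $\sigma^{D_1}\otimes\cdots\otimes\sigma^{D_r}$, where $(D_1,\ldots,D_r)$ is a
  partition of $\{1,\ldots,d\}$ and each $\sigma^{D_j}$ is a graph measure on
  $X^{D_j}$.
\end{theo}

Since $X_\infty\subset X_*$, this contains the main theorem of~\cite{NFC}. As in
that paper, one deduces the following.

\begin{corollary}\label{cor:main}
  A nonzero $T^{\times d}$-invariant Radon measure on $X^d$ with marginals
  absolutely continuous with respect to $\mu$ is a countable sum of products of
  graph measures.
\end{corollary}

\subsection{Recognizing graph measures}

\begin{definition}
  For $x\in C_n^d$, set $\tau_n(x):=\{t_n(x_1),\ldots,t_n(x_d)\}$. We say that $n$
  is a \emph{split} of $x$ if $\tau_n(x)$ has at least two elements.
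\end{definition}

\begin{prop}\label{prop:graph}
  If $\sigma$ is admissible, then either $\sigma$ is a graph measure, or
  $\sigma$-almost every point has infinitely many splits.
\end{prop}

\begin{proof}
  If $x\in C_n^d$ has no split from $n$ on, then by~\eqref{eq:shift} all its
  coordinates are forward iterates of the one which is lowest in tower $n$. So if
  the points with finitely many splits have positive measure, there are integers
  $e_1,\ldots,e_d$ with $\min_ie_i=0$ such that the range of
  $\varphi:y\mapsto(T^{e_1}y,\ldots,T^{e_d}y)$ has positive measure. This range is
  $U$-invariant, hence conull. Therefore $\sigma=\varphi_*\nu$, where $\nu$ is the
  marginal of $\sigma$ on a coordinate with $e_i=0$. The measure $\nu$ is
  $T$-invariant, and it is Radon because $\varphi(C_n)$ is compact. By
  Lemma~\ref{lem:basic}(a), it is a multiple of $\mu$.
\end{proof}

\section{Combinatorics of the last split}
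\label{sec:combinatorics}

In this section $d\ge2$ and $m\ge0$ are fixed. We set
\[
  K_m:=\{x\in C_m^d:j_m(x_i)\ge d+3\text{ for all }i\}.
\]
The margin $d+3$ allows us to lower the coordinates by a few levels without leaving
$C_m$ and without changing their digits, by~\eqref{eq:shift}. For $x\in C_m^d$, let
$\lambda_\ell(x)$ be the largest split of $x$ in $\{m,\ldots,N_\ell\}$, or
$-\infty$ if there is none. Let also
\[
  Q_n:=\bigl\{a_0+a_1H_n+a_2H_{n+1}+a_3s_{n+1}:\ a_0,\ldots,a_3\in\ZZ\cap[-d-1,d+1]\bigr\}.
\]
All that will matter about $Q_n$ is that it has at most $M:=(2d+3)^4$ elements.
Finally, fix $\nb>\max(m,n_1)$ so large that
\begin{equation}\label{eq:nb}
  n_\ell-k(\ell)\ge m\quad\text{and}\quad3^{k(\ell)-1}\ge d+1
  \qquad\text{whenever }n_\ell>\nb.
\end{equation}

\subsection{Twisted pairs}

\begin{definition}
  Let $p\ge m$. Two points $y,z\in C_m^d$ form a \emph{twisted pair of order $p$}
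  if $\{j_p(y_i)-j_p(z_i):1\le i\le d\}=\{0,1\}$.
\end{definition}

\begin{prop}\label{prop:pairs}
  Let $x\in K_m\cap G_\ell^d$, and assume that $n:=\lambda_\ell(x)\ge\nb$. Then
  there exist $q,q'\in Q_n$ and $p\in\{n,n+1\}$ such that $y:=U^qx$ and
  $z:=U^{q'}x$ form a twisted pair of order $p$, and
  $\lambda_\ell(y)=\lambda_\ell(z)=p$.
\end{prop}

In each of the three cases below, we move $x$ to a point $y$ to which the next
lemma applies, and we take $q':=q+H_p$.

\begin{lemma}\label{lem:step}
  Let $p\ge m$ and $y\in C_m^d$. Assume that $\{0,1\}\subset\tau_p(y)$, and that
  $j_m(y_i)\ge1$ and $g_p(y_i)\in\{0,1\}$ for all $i$. Then $y$ and $z:=U^{H_p}y$
  form a twisted pair of order $p$, and $p$ is a split of both.

  If $\tau_p(y)=\{0,1\}$, the assumption on the gaps is automatic, and $y$ and $z$
  have the same digits beyond $p$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:gap}, $z_i=T^{-g_p(y_i)}R_py_i$. By~\eqref{eq:shift}, $z_i$
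  lies in $C_m$, has the same digits as $R_py_i$, and
  $j_p(y_i)-j_p(z_i)=g_p(y_i)$. It remains to recall that, when $t_p(y_i)$ is $0$
  or $1$, the gap is equal to this digit and there is no carry.
\end{proof}

\subsection{The case $n=N_\ell$}

Every two-element subset of $\ZZ/3\ZZ$ is a translate of $\{0,1\}$. So there is
$a\in\{0,1,2\}$ such that $\tau_n(x)+a$ contains $0$ and $1$ modulo $3$. Put
$y:=U^{aH_n}x$. By Lemma~\ref{lem:gap} and~\eqref{eq:smallgaps},
$y_i=T^{-e_i}R_n^ax_i$ with $0\le e_i\le2$. Hence $y\in C_m^d$, $j_m(y_i)\ge1$, and
$y_i$ has the same digits as $R_n^ax_i$. In particular $\{0,1\}\subset\tau_n(y)$,
and $g_n(y_i)\in\{0,1\}$ by~\eqref{eq:smallgaps} again. Lemma~\ref{lem:step}
applies with $p=n$. As $N_\ell$ is a split of $y$ and of $z$, we have
$\lambda_\ell(y)=\lambda_\ell(z)=n$.

\subsection{The case $n<N_\ell$ and $\tau_n(x)=\{0,1\}$ or $\{1,2\}$}

If $\tau_n(x)=\{0,1\}$, put $y:=x$. If $\tau_n(x)=\{1,2\}$, put $y:=U^{-H_n-1}x$.
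This decreases each $n$-th digit by $1$, decreases each $j_m(x_i)$ by at most $1$,
and leaves the other digits alone. In both situations $\tau_n(y)=\{0,1\}$, and
Lemma~\ref{lem:step} applies with $p=n$. The digits of $y$ and $z$ beyond $n$ are
those of $x$, so $\lambda_\ell(y)=\lambda_\ell(z)=n$.

\subsection{The case $n<N_\ell$ and $\{0,2\}\subset\tau_n(x)$}

Here we transfer the split from $n$ to $n+1$. Since $n+1\le N_\ell$ is not a split
of $x$, all coordinates have the same digit $t$ at $n+1$. Put
$x':=U^{-c_{n+1}(t)}x$. This replaces that digit by $0$, and changes neither the
$j_m(x_i)$ nor the other digits. We claim that, for some $r\in\{1,\ldots,d+1\}$,
the point
\[
  y:=U^{H_n+rs_{n+1}}x'
\]
satisfies
\begin{equation}\label{eq:goal}
  \begin{minipage}{0.85\textwidth}
  $y\in C_m^d$, $\ j_m(y_i)\ge1$ for all $i$, $\ \tau_{n+1}(y)=\{0,1\}$, and the
  digits of $y$ beyond $n+1$ are those of $x$.
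  \end{minipage}
\end{equation}
Lemma~\ref{lem:step} with $p=n+1$ then gives a twisted pair with
$\lambda_\ell(y)=\lambda_\ell(z)=n+1$.

\smallskip
\emph{Suppose first that $s_{n+1}=0$.} Then $g_n(x_i')\in\{0,1\}$, so $y_i$ is the
point $R_nx_i'$ lowered by at most one level. Its digit at $n+1$ is $1$ if
$t_n(x_i)=2$, and $0$ otherwise, and the carry goes no further. This
gives~\eqref{eq:goal}.

\smallskip
\emph{Suppose now that $n+1=n_{\ell'}$ for some $\ell'$.} We have to prevent the
coordinates from landing in the long block of spacers. Set $u:=n+1-k(\ell')$ and
$w:=3^{n-u}$. By~\eqref{eq:nb} and~\eqref{eq:nospacer},
\[
  u\ge m,\qquad w\ge d+1,\qquad s_u=\cdots=s_n=0,\qquad H_u=h_u=s_{n+1}.
\]
Fix a coordinate $i$, and consider the points
\[
  v_a:=R_u^aR_nx_i'\qquad(0\le a\le d+1).
\]
The digits of $x_i'$ of indices $u,\ldots,n+1$ represent the integer
$b:=\sum_{j=u}^{n+1}t_j(x_i')3^{j-u}$, which is less than $3w$. Those of $v_a$
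represent $b+w+a<5w$. So no carry goes beyond $n+1$, and
\[
  \delta_a:=t_{n+1}(v_a)=\begin{cases}0&\text{if }b+w+a<3w,\\
                                       1&\text{otherwise.}\end{cases}
\]
Among the $a+1$ moves leading from $x_i'$ to $v_a$, exactly $\delta_a$ change the
digit at $n+1$. By Lemma~\ref{lem:gap}, such a move has gap $s_{n+1}$, and each of
the others has gap $0$ or $1$. Therefore
\begin{equation}\label{eq:va}
  T^{H_n+(a+\delta_a)s_{n+1}}x_i'=T^{-e}v_a\qquad\text{for some }0\le e\le d+2.
\end{equation}
As $\delta_a\in\{0,1\}$ is nondecreasing in $a$, the numbers $a+\delta_a$ take all
the values $1,\ldots,d+1$ with at most one exception. There are only $d$
coordinates, so some $r\in\{1,\ldots,d+1\}$ is an exception for none of them.

For this $r$, \eqref{eq:va} shows that each $y_i$ is one of the points $v_a$
attached to the coordinate $i$, lowered by at most $d+2$ levels. Thus $y_i\in C_m$,
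$j_m(y_i)\ge1$, and $y_i$ has the same digits as $v_a$. If $t_n(x_i)=2$, then
$b\ge2w$ and $\delta_a=1$. If $t_n(x_i)=0$, then $b<w$ and $\delta_a=0$. Both
possibilities occur, which gives~\eqref{eq:goal}.

\smallskip
In all three cases $q$ and $q'=q+H_p$ belong to $Q_n$, and
Proposition~\ref{prop:pairs} is proved.\qed

\section{Twisting transformations and product structure}
\label{sec:twist}

Let $d\ge2$. For a nonempty proper subset $D$ of $\{1,\ldots,d\}$, the
\emph{twisting transformation} $S_D:X^d\to X^d$ applies $T$ to the coordinates in
$D$ and fixes the others. It is continuous, commutes with $U$, and is invertible on
$(X')^d$.

Throughout this section, $\sigma$ is an admissible measure on $X^d$. Since the sets
$K_m$ cover $(X')^d$, we can fix $m$ such that $0<\sigma(K_m)<\infty$. Since
$\sigma$ is carried by $X_*^d$,
\begin{equation}\label{eq:room}
  \sigma(K_m\cap G_\ell^d)\xrightarrow[\ell\to\infty]{}\sigma(K_m).
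\end{equation}

\begin{prop}\label{prop:nonsingular}
  If $\sigma$-almost every point has infinitely many splits, then there is a
  twisting transformation $S$ such that $S_*\sigma$ and $\sigma$ are not mutually
  singular.
\end{prop}

\begin{proof}
  Assume the contrary. There are finitely many twisting transformations, so we can
  find a conull Borel set $W$ with $\sigma(S^{-1}W)=0$ for all of them. The set
  $Z:=W\setminus\bigcup_SS^{-1}W$ is conull, and is disjoint from every $SZ$. By
  inner regularity, there is a compact set $F\subset Z\cap C_m^d$ such that
  $B:=C_m^d\setminus F$ satisfies
  \begin{equation}\label{eq:B}
    2M\sigma(B)<\sigma(K_m).
  \end{equation}
  The compact set $F$ is covered by finitely many boxes which avoid the compact set
  $\bigcup_SSF$. So there is $n^*\ge\nb$ such that, for $p\ge n^*$, no $p$-box
  meets both $F$ and some $SF$. Now, if $y$ and $z$ form a twisted pair of order
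  $p$, then $y$ and $Sz$ lie in the same $p$-box for some $S$. Consequently,
  \emph{every twisted pair of order $p\ge n^*$ has a member in $B$.}

  Fix $\ell$, and set
  \[
    A_n:=\{x\in K_m\cap G_\ell^d:\lambda_\ell(x)=n\},\qquad
    B_n:=\{y\in B:\lambda_\ell(y)=n\}.
  \]
  For $n\ge n^*$, Proposition~\ref{prop:pairs} shows that each $x\in A_n$ is sent
  into $B_n\cup B_{n+1}$ by $U^q$ for some $q\in Q_n$. By invariance of $\sigma$,
  \[
    \sigma(A_n)\le M\bigl(\sigma(B_n)+\sigma(B_{n+1})\bigr).
  \]
  The sets $B_n$ are disjoint subsets of $B$, so summing over $n\ge n^*$ yields
  \[
    \sigma\bigl(\{x\in K_m\cap G_\ell^d:\lambda_\ell(x)\ge n^*\}\bigr)\le2M\sigma(B).
  \]
  Almost every $x\in K_m$ has a split beyond $n^*$, hence satisfies
  $\lambda_\ell(x)\ge n^*$ for all large $\ell$. Together with~\eqref{eq:room},
  this shows that the left-hand side tends to $\sigma(K_m)$ as $\ell\to\infty$,
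  which contradicts~\eqref{eq:B}.
\end{proof}

The next statement is a variant of the product criterion
of~\cite[Theorem~A.1]{ChaconInfinite}.

\begin{prop}\label{prop:product}
  If $(S_D)_*\sigma$ and $\sigma$ are not mutually singular, then $\sigma$ is the
  product of an admissible measure on $X^D$ and an admissible measure on $X^{D^c}$.
\end{prop}

\begin{proof}
  Write $S:=S_D$ and $S':=S_{D^c}$. The measure $S_*\sigma$ is $\sigma$-finite,
  $U$-invariant and ergodic, so $S_*\sigma=c\sigma$ for some $c>0$ by
  Lemma~\ref{lem:basic}(b). As $S'S=U$, we also have $S'_*\sigma=c^{-1}\sigma$. Let
  $\ell$ be large and $H:=H_{N_\ell}$. For $x\in K_m\cap G_\ell^d$,
  Lemma~\ref{lem:gap} and~\eqref{eq:smallgaps} give $T^Hx_i\in C_m$ for all $i$,
  whence $S^Hx\in C_m^d$. Thus
  \[
    \sigma(K_m\cap G_\ell^d)\le\sigma(S^{-H}C_m^d)=c^H\sigma(C_m^d).
  \]
  Letting $\ell\to\infty$ and using~\eqref{eq:room}, we get $c\ge1$. The same
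  argument for $S'$ gives $c\le1$. So $\sigma$ is invariant under $S$ and $S'$.

  For a compact set $E\subset X^{D^c}$, consider the measure
  $\sigma_E:=\sigma(\,\cdot\times E)$ on $X^D$. It is Radon, $T^{\times D}$-invariant
  and carried by $X_*^D$. If it is nonzero it is ergodic, because for a
  $T^{\times D}$-invariant set $A$, the set $A\times X^{D^c}$ is $U$-invariant,
  hence null or conull. Fix compact sets $A_0$ and $E_0$ with
  $\sigma(A_0\times E_0)>0$. Both $\sigma_E$ and $\sigma_{E_0}$ are dominated by
  $\sigma_{E\cup E_0}$, so they are multiples of it by Lemma~\ref{lem:basic}(b).
  It follows that, for all compact sets $A$ and $E$,
  \[
    \sigma(A\times E)\,\sigma(A_0\times E_0)=\sigma(A\times E_0)\,\sigma(A_0\times E).
  \]
  Hence $\sigma$ is proportional to
  $\sigma(\,\cdot\times E_0)\otimes\sigma(A_0\times\cdot\,)$. We have seen that the
  first factor is admissible, and the second one is so by symmetry.
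\end{proof}

\section{Conclusion of the proof}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We prove the second assertion by induction on $d$. Let $\sigma$ be admissible and
  not a graph measure. By Proposition~\ref{prop:graph}, almost every point has
  infinitely many splits, which is impossible if $d=1$. For $d\ge2$,
  Propositions~\ref{prop:nonsingular} and~\ref{prop:product} write $\sigma$ as a
  product of two admissible measures on smaller powers of $X$, and the induction
  hypothesis applies to each of them.

  For the first assertion, let $A$ be a $U$-invariant Borel set, and let
  $\nu:=\mud(A\cap\cdot\,)$. Consider two $m$-boxes $B$ and $B'$, the second being
  obtained from the first by lowering the $i$-th coordinate by one level. For
  $n\ge m$, set
  \begin{align*}
    E_n&:=\{x\in B:t_n(x_i)=1,\ t_n(x_j)=0\text{ for }j\ne i\},\\
    E_n'&:=\{x\in B':t_n(x_i)=2,\ t_n(x_j)=1\text{ for }j\ne i\}.
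  \end{align*}
  By Lemma~\ref{lem:gap}, $U^{H_n}E_n=E_n'$, so $\nu(E_n)=\nu(E_n')$. The digits
  being independent and uniform, approximating $A\cap B$ by finite unions of boxes
  shows that $\nu(E_n)\to3^{-d}\nu(B)$. Likewise $\nu(E_n')\to3^{-d}\nu(B')$. Hence
  $\nu(B)=\nu(B')$, and it follows that all $m$-boxes have the same $\nu$-measure.
  By Lemma~\ref{lem:basic}(a), $\nu$ is a multiple of $\mud$, so $A$ is null or
  conull. This proves ergodicity.

  Finally, $\mud$ has no atom. A wandering set of positive measure could therefore
  be cut into two parts of positive measure, whose orbits would be disjoint
  invariant sets. So the system is conservative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  We use the ergodic decomposition theorem \cite[Section~2.2]{Aaronson}: a
  $\sigma$-finite measure which is invariant under an automorphism of a standard
  Borel space is an integral of $\sigma$-finite ergodic invariant measures. Our
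  measure is finite on each $C_n^d$, and it vanishes outside $X_*^d$ because $X_*$
  is $\mu$-conull. The same then holds for almost all of its components, so these
  are products of graph measures by Theorem~\ref{thm:main}. Up to a constant factor
  there are only countably many such products, and it remains to group together the
  proportional components.
\end{proof}

\end{document}
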